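\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hh}{{\rm h}}
\newcommand{\ww}{{\rm w}}
\newcommand{\Kb}{{\overline K}}

\begin{document}

\title{Wild Ramification of Semistable Lefschetz Pencils}
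\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the action of wild inertia on the cohomology of every fiber of a semistable Lefschetz pencil in odd residue characteristic $p$. Up to trivial summands it is the permutation representation on the intersection of the fiber with certain polar curves, one for each critical point lying on a number of components divisible by $p$. Hence the direct image sheaf is tame if there is no such critical point, and otherwise it stays wild over every finite extension of the base field. This answers a question of Esnault and Kerz and disproves their potential tameness theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The monodromy-weight conjecture is known in dimension at most two \cite{RZ82}, in equal characteristic \cite{Del80}, \cite{Ito05}, and for set theoretic complete intersections in toric varieties \cite{Sch12}. Esnault and Kerz \cite{EK} use Lefschetz pencils on semistable models to reduce it to their arithmetic Kashiwara conjecture on $\P^1$. Zurbuchen \cite{Zur26} has proved the latter over equicharacteristic traits of geometric origin. In mixed characteristic, Esnault and Kerz propose to pass to equal characteristic zero. One input for this plan is the tameness of the cohomology of the pencil.

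Let $\sO$ be a henselian discrete valuation ring with fraction field $K$ of characteristic zero and algebraically closed residue field $k$ of characteristic $p>2$. Let $\phi$ be a semistable Lefschetz pencil on a projective semistable $\sO$-scheme of relative dimension $n$, and set $\sL=\bigoplus_i R^i\phi_{K,*}\Lambda$. The sheaf $\sL$ is called {\em tame} if wild inertia acts trivially on its stalk at every closed point of $\P^1_K$. It is stated in \cite[Theorem~10.6]{EK} that $\sL$ becomes tame over a finite extension of $K$, and deduced in \cite[Corollary~10.7]{EK} that $\sL$ is tame for $p>n+1$. Whether $\sL$ is always tame is left open in \cite[Section~10.3]{EK}.

We compute the wild inertia action on all these stalks. The answer to the open question is negative, and \cite[Theorem~10.6]{EK} fails for every pair $(p,n)$ with $p\le n+1$. The statement for $p>n+1$ is true, and we give an independent proof of a sharp form of it. We do not prove the monodromy-weight conjecture or any new case of it. Our result says exactly when the tameness input of the above plan is available.

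\subsection{Geometry of polar curves}

We work more generally with a proper semistable $\sO$-scheme $X$ of pure relative dimension $n\ge1$, a smooth proper curve $D$ over $\sO$, and a morphism $\phi\colon X\to D$ such that $\phi_k$ is a stratified Morse function. Write $\kappa(x)$ for the number of irreducible components of $X_k$ through a point $x$. We call a critical point $x$ of $\phi_k$ {\em wild} if $p$ divides $\kappa(x)$.

At a wild critical point $x$ choose a local equation $g$ of one of these components. The {\em polar curve}
\[
\Gamma_x\subset \Spec \sO^\hh_{X,x}
\]
is the closure of the locus $d\phi\wedge dg=0$ in the generic fiber. It has degree $\kappa(x)$ over the henselization of $D$ at $\phi(x)$, see Proposition~\ref{prop:polar}.

Let $F/K$ be finite and let $t\in D(F)=D(\sO_F)$. We denote by $\Sigma_t$ the finite set of $\Kb$-points over $t$ of the disjoint union of the $\Gamma_x$, where $x$ runs through the wild critical points.

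\subsection{Cohomology of the fibers}

Let $P_F\subset \mathrm{Gal}(\Kb/F)$ be the wild inertia group. A $\Lambda$-module $M$ on which $P_F$ acts through a finite quotient splits canonically as $M=M^{P_F}\oplus M^\ww$. We call $M^\ww$ its {\em wild part}.

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro1}
Let $t\in D(F)$ and $Y=\phi^{-1}(t)$. Then $H^i(Y_\Kb,\Lambda)^\ww=0$ for $i\neq n-1$, and there is an isomorphism of $\Lambda[P_F]$-modules
\[
H^{n-1}(Y_\Kb,\Lambda)^\ww\cong\Lambda[\Sigma_t]^\ww .
\]
\end{thm}

There is no restriction on the ramification of $F/K$, and $t$ may be a critical value. The theorem gives in particular the Swan conductor of every fiber, see Corollary~\ref{cor:swan}.

\begin{thm}[see Theorem~\ref{thm:tame}]
The following are equivalent.
\begin{itemize}
\item[(1)] $\sL$ is tame.
\item[(2)] $\sL_{K'}$ is tame for some finite extension $K'/K$.
\item[(3)] $\phi_k$ has no wild critical point.
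\end{itemize}
\end{thm}

For a pencil of hypersurfaces of degree at least two, condition (3) means that at most $p-1$ components of $X_k$ pass through any point, see Corollary~\ref{cor:pencil}. In general the obstruction cannot be removed by changing the model. If the monodromy operator of a smooth projective variety satisfies $N^{p-1}\neq0$, then no such pencil on any projective semistable alteration of it is potentially tame, see Corollary~\ref{cor:N}.

The proof of Theorem~\ref{thm:intro1} has three steps. After blowing up a critical point, the fiber is log smooth along the exceptional locus except at a single point. Near that point it is a family of quadrics, which in the wild case degenerates along the polar curve. Finally, with $\F_2$-coefficients a family of quadrics over a log smooth base has, up to sign, the wild ramification of its degeneracy locus.

The idea of comparing wild ramification through congruences is not new. It goes back to Deligne \cite{Ill81} and was developed over traits by Vidal \cite{Vid04}, whose theorem on independence of $\ell$ we use. For curves, wild conductors are expressed through branch points in \cite{DDMM23} and \cite{Spe24}. The simplest instance of our local model is the hypergeometric family $X_0\cdots X_m=\pi$, $X_0+\dots+X_m=t$. The invariance of the wild ramification of hypergeometric motives under congruences is noted by Roberts and Rodriguez Villegas in \cite[Section~13]{RRV22}.

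\subsection{Content}

Section~\ref{sec:polar} describes the polar curves. Section~\ref{sec:wild} provides two tools for computing wild nearby cycles, which Section~\ref{sec:local} applies at a critical point. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:tame} contains the tameness criterion and the counterexamples, and locates the gap in the proof of \cite[Theorem~10.6]{EK}.

\subsection*{Notation}
The ring $\sO$ is as above. The case of a perfect residue field reduces to this one by strict henselization. We fix a uniformizer $\pi$ and normalize the valuation $v$ of $\Kb$ by $v(\pi)=1$. For a finite extension $F\subset\Kb$ of $K$ we write $\sO_F$ for its valuation ring and $\mathfrak m_F$ for the maximal ideal. By $\ell$ we denote a prime different from $p$, and $\Lambda$ is $\Z/\ell^\nu\Z$ with $\nu\ge 1$, or $\Z_\ell$, or an algebraic extension of $\Q_\ell$. For a local ring $R$, the ring $R[z_1,\dots,z_r]^\hh$ is the henselization at $(\mathfrak m_R,z_1,\dots,z_r)$. The numbering of \cite{EK} is that of the arXiv version.

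\section{Polar curves of semistable Morse functions}\label{sec:polar}

\subsection{Morse coordinates}

As in \cite{EK}, a regular flat $\sO$-scheme $X$ of finite type is {\em semistable} if $X_k$ is a reduced strict normal crossings divisor. The {\em strata} of $X_k$ are the connected components of the level sets of $\kappa$. A point $x$ in a stratum $Z$ is {\em critical} if $\phi|_Z\colon Z\to D_k$ is not smooth at $x$. We recall from \cite[Definition~3.3]{EK} that $\phi_k$ is a {\em stratified Morse function} if at each critical point $x\in Z$ the following hold.
\begin{itemize}
\item[(M1)] The Hessian of $\phi|_Z$ at $x$ is non-degenerate. This is vacuous if $Z=\{x\}$.
\item[(M2)] For every other stratum $Z'$ whose closure contains $x$, the map $\phi|_{\overline{Z'}}$ is smooth at $x$.
\end{itemize}
There are then only finitely many critical points. Throughout, $\phi\colon X\to D$ is as in the introduction.

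We need the usual Morse lemma with parameters.

\begin{lem}\label{lem:morse}
Let $R$ be a noetherian henselian local ring with residue field $k$. Let $G\in R[y_1,\dots,y_r]^\hh$ be an element whose image in $k[y_1,\dots,y_r]^\hh$ has a non-degenerate critical point at the origin. Then there are coordinates $z_1,\dots,z_r$ over $R$ and an element $G_0\in R$ such that
\[
G=G_0+z_1^2+\dots+z_r^2.
\]
The critical scheme of $G$ relative to $R$ is $z_1=\dots=z_r=0$.
\end{lem}

\begin{proof}
By Hensel's lemma the equations $\partial G/\partial y_i=0$ define a section over $R$. After a translation it is $y=0$. Then $G-G(0)=y^{\rm t}My$ for an invertible symmetric matrix $M$ over $R[y]^\hh$. This ring is strictly henselian and $2$ is invertible in it, so $M=Q^{\rm t}Q$ with $Q$ invertible. Put $z=Qy$.
\end{proof}

The next lemma is the semistable Morse lemma \cite[Proposition~4.3]{EK}, with one coordinate adapted to a given equation $g$.

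\begin{lem}\label{lem:coord}
Let $x\in X_k$ be a closed point and set $m=\kappa(x)-1$. There is an isomorphism $\sO^\hh_{D,\phi(x)}\cong\sO[T]^\hh$ for which $\phi$ has the following form.
\begin{itemize}
\item[(i)] If $x$ is not critical, then $n>m$,
\[
\sO^\hh_{X,x}\cong\sO[X_0,\dots,X_n]^\hh/(X_0\cdots X_m-\pi),\qquad T=X_n.
\]
\item[(ii)] If $x$ is critical and $m=0$, then $\sO^\hh_{X,x}\cong\sO[X_1,\dots,X_n]^\hh$ and $T=X_1^2+\dots+X_n^2$.
\item[(iii)] If $x$ is critical and $m\ge1$, then
\begin{gather*}
\sO^\hh_{X,x}\cong\sO[X_0,\dots,X_n]^\hh/(X_0\cdots X_m-u\pi),\\
T=X_0+\dots+X_m+X_{m+1}^2+\dots+X_n^2,
\end{gather*}
with a unit $u\in\sO[X_0,\dots,X_m]^\hh$. Given a local equation $g$ of one component of $X_k$ through $x$, we can arrange that $dX_0$ is a unit multiple of $dg$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y_0,\dots,Y_n$ be a regular system of parameters at $x$ with $Y_0\cdots Y_m=\pi$. It identifies $\sO^\hh_{X,x}$ with $\sO[Y_0,\dots,Y_n]^\hh/(Y_0\cdots Y_m-\pi)$. Let $T_0$ be a coordinate on $D$ at $\phi(x)$. In case (i) we may take $Y_n=T_0$. Case (ii) is Lemma~\ref{lem:morse} for $R=\sO$.

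In case (iii) take $Y_0=g$ and lift $T_0$ to $\sO[Y_0,\dots,Y_n]^\hh$. By (M1) and Lemma~\ref{lem:morse} for $R=\sO[Y_0,\dots,Y_m]^\hh$, the lift equals $G_0+X_{m+1}^2+\dots+X_n^2$ with $G_0\in \mathfrak m_R$. Write
\[
G_0=a+c_0Y_0+\dots+c_mY_m,\qquad a\in\pi\sO,\quad c_0\in\sO[Y_0]^\hh,\quad c_1,\dots,c_m\in R.
\]
Condition (M2) for the strata of codimension $m-1$ says that all $c_i$ are units. Put $T=T_0-a$, $X_i=c_iY_i$ for $i\le m$, and $u=c_0\cdots c_m$.
\end{proof}

\subsection{The polar curve}\label{subsec:polar}

Let $x$ be a wild critical point, so that $p\mid m+1$. In particular $m\geq 2$ and $m$ is invertible in $\sO$. Fix $g$ and coordinates as in Lemma~\ref{lem:coord}(iii).

\begin{defn}
The {\em polar curve} $\Gamma_x$ is the reduced closure in $\Spec\sO^\hh_{X,x}$ of the set of points of the generic fiber at which $dT\wedge dg$ vanishes. For $t\in D(\sO_F)$ we set $\Gamma_{x,t}=\Gamma_x\times_D\Spec\sO_F$.
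\end{defn}

Via $T$ we identify the points $t\in D(\sO_F)$ specializing to $\phi(x)$ with the elements of $\mathfrak m_F$. For all other $t$ the scheme $\Gamma_{x,t}$ is empty. Put
\begin{equation}\label{eq:xi}
f=u^{-1}X_0\cdots X_m,\qquad \xi_i=\frac{X_i}{1-X_i\,u^{-1}\partial_iu}\quad(0\le i\le m),
\end{equation}
where $\partial_i=\partial/\partial X_i$. Thus $\partial_if/f=1/\xi_i$. Let
\[
S\subset\Spec\sO[X_0,\dots,X_m]^\hh
\]
be the subscheme $\xi_1=\dots=\xi_m$.

\begin{prop}\label{prop:polar}
Set $A=X_0$ and $B=X_1+\dots+X_m$. Then $S=\Spec\sO[A,B]^\hh$ and $f|_S=AB^m/u'$ for a unit $u'$. The polar curve is cut out in $\Spec \sO^\hh_{X,x}$ by the equations of $S$ and $X_{m+1}=\dots=X_n=0$. Hence
\begin{equation}\label{eq:polar}
\Gamma_x\cong\Spec\sO[A,B]^\hh/(AB^m-u'\pi),\qquad T=A+B.
\end{equation}
For $t\in\mathfrak m_F$ the scheme $\Gamma_{x,t}$ is local, and it is finite flat of degree $m+1$ over $\sO_F$.
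\end{prop}

\begin{proof}
We have $\xi_i\equiv X_i$ modulo $X_i^2$. So $S$ is essentially smooth over $\sO$, with tangent plane $X_1=\dots=X_m$. As $m$ is invertible, $A$ and $B$ are coordinates on $S$. On $S$ each $X_i$ with $i\ge1$ is $\xi_1$ times a unit congruent to $1$, so $B$ is $\xi_1$ times a unit congruent to $m$. This gives the formula for $f|_S$.

On the generic fiber, $X$ is the smooth hypersurface $f=\pi$. The form $dT\wedge dg$ vanishes at a point of it if and only if $dX_0$, $dT$ and $\dlog f$ are linearly dependent in the ambient space. Modulo $dX_0$ we have
\[
dT=\sum_{i=1}^m dX_i+2\sum_{j>m}X_j\,dX_j,\qquad \dlog f=\sum_{i=1}^m\xi_i^{-1}dX_i .
\]
These are dependent exactly when $\xi_1=\dots=\xi_m$ and $X_j=0$ for $j>m$. The scheme in \eqref{eq:polar} is regular and flat over $\sO$, so it is the reduced closure of this locus.

Finally, $\Gamma_{x,t}$ is defined in $\sO_F[B]^\hh$ by the equation $(t-B)B^m=u'\pi$, which reduces to $B^{m+1}=0$. The last assertion follows since $\sO_F$ is henselian.
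\end{proof}

\section{Wild nearby cycles}\label{sec:wild}

In this section we fix $F$ and write $P=P_F$.

\subsection{Reminder on the wild part}

Since $P$ is a pro-$p$ group, every sheaf $M$ of $\F_\ell$-modules with a continuous $P$-action splits functorially as $M^P\oplus M^\ww$. In particular $M\mapsto M^\ww$ is exact. For $Y$ of finite type over $\sO_F$ we obtain a direct summand
\[
R\Psi_Y^\ww\subset R\Psi_{Y/\sO_F}(\F_\ell)
\]
of the nearby cycles. For $\ell=2$ and a closed point $y\in Y_k$ we put
\[
\omega_y(Y)=\sum_i(-1)^i\,[(R^i\Psi^\ww_Y)_y]
\]
in the Grothendieck group of finite discrete $\F_2[P]$-modules.

We use the following standard properties of nearby cycles \cite[Expos\'e~XIII]{SGA7}. The stalk at $y$ depends only on the $\sO_F$-algebra $\sO^\hh_{Y,y}$, so we pass freely between schemes of finite type and their henselizations. The stalk does not change under smooth pullback. If $\sigma\colon Y'\to Y$ is proper and an isomorphism on generic fibers, then
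\begin{equation}\label{eq:pbc}
(R\Psi^\ww_Y)_y=R\Gamma(\sigma^{-1}(y),R\Psi^\ww_{Y'}).
\end{equation}
If $Y$ is local and finite over $\sO_F$, then $\omega_y(Y)=[\F_2[Y(\Kb)]^\ww]$.

\subsection{Log smooth fibers}

Nakayama's theorem \cite[Theorem~0.1]{Nak98} says that $R\Psi^\ww_Y=0$ if $Y$ carries a fine saturated log structure, trivial on $Y_F$, which is log smooth over $\sO_F$ with its standard log structure. We use it in the following form.

\begin{lem}\label{lem:log}
Let $W$ be smooth over $\sO_F$ and let $E\subset W$ be a relative strict normal crossings divisor. Let $g_1,\dots,g_s$ be functions on $W$, each locally a unit times a monomial in the equations of the components of $E$, such that the zero set of $g_1\cdots g_s$ is $E$. For non-zero $b_1,\dots,b_s\in\sO_F$ put
\[
Z=\{g_1=b_1,\dots,g_s=b_s\}\subset W.
\]
If $\dlog g_1,\dots,\dlog g_s$ are linearly independent in the fiber of $\Omega^1_{W/\sO_F}(\log E)$ at a point $z\in Z_k$, then $R\Psi^\ww_Z$ vanishes near $z$, for every $\ell$.
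\end{lem}

\begin{proof}
Give $\A^s_{\sO_F}$ the log structure of the coordinate hyperplanes. After shrinking $W$ around $z$, the morphism $(g_1,\dots,g_s)\colon(W,E)\to\A^s_{\sO_F}$ is log smooth by \cite[Proposition~3.12]{Kat89}. The point $(b_1,\dots,b_s)$ defines a morphism of log schemes from $\Spec\sO_F$, with its standard log structure, to $\A^s_{\sO_F}$. The fine saturated base change $Z'$ is log smooth over $\sO_F$, and its underlying scheme is finite over $Z$. Since $Z_F$ does not meet $E$, the log structure is trivial on $Z'_F$ and $Z'_F=Z_F$. Apply Nakayama's theorem and \eqref{eq:pbc}.
\end{proof}

\subsection{Families of quadrics}

The next lemma is the reason for taking $\ell=2$.

\begin{lem}\label{lem:quadric}
Let $V$ be of finite type over $\sO_F$, let $b\in V_k$ be a closed point with $\omega_b(V)=0$, and let $h$ be a function on $V$ vanishing at $b$. For $r\ge0$ put
\[
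Q_r=\{z_1^2+\dots+z_r^2=h\}\subset\A^r_V,
\]
so that $Q_0=\{h=0\}\subset V$. Then $\omega_{(b,0)}(Q_r)=(-1)^r\omega_b(Q_0)$.
\end{lem}

\begin{proof}
For $r\geq 1$ the projection $q\colon Q_r\to\A^{r-1}_V$ is a double cover branched along $Q_{r-1}$. Let $i$ be the closed immersion of $Q_{r-1}$ and $j$ the complementary open immersion. On the generic fiber, the cokernel of $\F_2\to q_*\F_2$ vanishes on $Q_{r-1}$ and is locally constant of rank one elsewhere. A rank one $\F_2$-local system is constant, so this cokernel is $j_!\F_2$. We obtain an exact sequence
\[
0\to\F_2\to q_*\F_2\to\F_2\to i_*\F_2\to0 .
\]
Take wild nearby cycles at $(b,0)$, which has a single preimage under $q$. This gives
\[
\omega_{(b,0)}(Q_r)+\omega_{(b,0)}(Q_{r-1})=2\,\omega_{(b,0)}(\A^{r-1}_V)=2\,\omega_b(V)=0.\qedhere
\]
\end{proof}

\section{The local computation}\label{sec:local}

Fix $t\in D(\sO_F)$ and let $Y=X\times_D\Spec\sO_F$.

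\begin{prop}\label{prop:local}
Let $x\in Y_k$ be a closed point.
\begin{itemize}
\item[(i)] If $x$ is not critical, then $(R\Psi^\ww_Y)_x=0$ for every $\ell$.
\item[(ii)] If $x$ is critical but not wild, then $\omega_x(Y)=0$.
\item[(iii)] If $x$ is a wild critical point, then
\[
\omega_x(Y)=(-1)^{n-1}\,[\F_2[\Gamma_{x,t}(\Kb)]^\ww].
\]
\end{itemize}
\end{prop}

\subsection{Blowing up the critical point}

We allow exponents, in order to treat the fiber and the polar curve at the same time. Let $m\ge1$ and let $a_0=1,a_1,\dots,a_m$ be positive integers. Let $W$ be an \'etale neighborhood of the origin $0\in\A^{m+1}_k\subset\A^{m+1}_{\sO_F}$, in which $X_0=\dots=X_m=0$ is a single section over $\sO_F$. For a unit $u$ on $W$ and $t\in\mathfrak m_F$ put
\begin{equation}\label{eq:Z}
f=u^{-1}X_0^{a_0}\cdots X_m^{a_m},\qquad T=X_0+\dots+X_m,\qquad Z=\{f=\pi,\ T=t\}.
\end{equation}
Let $\tilde W\to W$ be the blow-up of that section and let $\tilde Z$ be the preimage of $Z$. The generic fiber $Z_F$ misses the center, so $\tilde Z_F=Z_F$. The fiber of $\tilde Z$ over $0$ is $\P^m_k$.

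\begin{lem}\label{lem:blowup}
On $\P^m_k$ the complex $R\Psi^\ww_{\tilde Z}$ vanishes outside the point $c=[a_0:\dots:a_m]$. Consequently $\omega_0(Z)=\omega_c(\tilde Z)$.
\end{lem}

\begin{proof}
Let $y=[y_0:\dots:y_m]\neq c$ be a closed point of $\P^m_k$.

\smallskip
{\em 1st case: $t\neq0$.} Let $E\subset\tilde W$ be the reduced preimage of $X_0\cdots X_mT=0$. Any $m+1$ of the $m+2$ linear forms $X_0,\dots,X_m,T$ are coordinates on $\A^{m+1}_\Z$. Omit one which does not vanish at $y$. Near $y$ the divisor $E$ is then the toric boundary for the remaining ones. So $E$ is a relative strict normal crossings divisor there, and the fiber of $\Omega^1_{\tilde W/\sO_F}(\log E)$ at $y$ is generated by $\dlog X_0,\dots,\dlog X_m,\dlog T$ with exactly one linear relation.

Dividing $T\dlog T=\sum X_i\dlog X_i$ by an equation of the exceptional divisor shows that this relation is
\begin{equation}\label{eq:relation}
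\sum_i y_i\dlog X_i=\Big(\sum_i y_i\Big)\dlog T .
\end{equation}
The form $du=\sum(\partial_iu)X_i\dlog X_i$ vanishes in this fiber, so there $\dlog f=\sum a_i\dlog X_i$. Since $a_0=1$, a linear dependence between $\dlog f$ and $\dlog T$ would be a non-zero multiple of \eqref{eq:relation}. This would force $y=c$. Hence Lemma~\ref{lem:log} applies to the functions $f,T$ and the values $\pi,t$.

\smallskip
{\em 2nd case: $t=0$.} The generic fiber $\tilde Z_F$ lies in the strict transform $\tilde W_0$ of $T=0$. So we may replace $\tilde Z$ by $\tilde Z\cap\tilde W_0$ and assume $y\in\tilde W_0$. Any $m$ of the forms $X_0,\dots,X_m$ are coordinates on $T=0$. Let $E\subset \tilde W_0$ be the reduced preimage of $X_0\cdots X_m=0$. As before, the fiber of the logarithmic differentials at $y$ is generated by the $\dlog X_i$ with the single relation $\sum y_i\dlog X_i=0$. Thus $\dlog f=\sum a_i\dlog X_i$ is non-zero, and Lemma~\ref{lem:log} applies to the function $f$ and the value $\pi$.

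\smallskip
The last assertion follows from \eqref{eq:pbc}.
\end{proof}

\subsection{The remaining point}

Now let $x\in Y_k$ be a critical point with $m\geq 1$. Let $Z$ be as in \eqref{eq:Z}, with all $a_i=1$ and with the unit $u$ of Lemma~\ref{lem:coord}(iii). Then $c=[1:\dots:1]$.

\begin{lem}\label{lem:point}
If $p\nmid m+1$, then $\omega_0(Z)=0$. If $p\mid m+1$, then
\[
\omega_0(Z)=(-1)^{m-1}\,[\F_2[\Gamma_{x,t}(\Kb)]^\ww].
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:blowup} we have to compute $\omega_c(\tilde Z)$. Put
\[
I=\begin{cases}\{0,\dots,m\}&\text{if }p\nmid m+1,\\ \{1,\dots,m\}&\text{if }p\mid m+1.\end{cases}
\]
In both cases $d=\#I$ is prime to $p$. The function $\lambda=d^{-1}\sum_{i\in I}X_i$ is an equation of the exceptional divisor at $c$. Write
\[
X_i=\lambda(1+\epsilon_i)\quad(i\in I),\qquad\sum_{i\in I}\epsilon_i=0 .
\]
If $p\nmid m+1$, set $R=\sO_F[\lambda]^\hh$, so that $T=(m+1)\lambda$. If $p\mid m+1$, then $\mu=T/\lambda$ vanishes at $c$ and $X_0=\lambda(\mu-m)$. In this case set $R=\sO_F[\lambda,\mu]^\hh$. In both cases $T\in R$, and any $d-1$ of the $\epsilon_i$ are coordinates of $\sO^\hh_{\tilde W,c}$ over $R$.

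We have $f=\lambda^{m+1}G$ with a unit $G$. Modulo $\mathfrak m_R$ the unit $u$ is constant, so $G$ reduces to a non-zero constant times
\[
\prod_{i\in I}(1+\epsilon_i)=1-\tfrac12\sum_{i\in I}\epsilon_i^2+(\text{terms of degree}\ge3).
\]
The form $\sum\epsilon_i^2$ is non-degenerate on the hyperplane $\sum\epsilon_i=0$, because $p\nmid d$. Lemma~\ref{lem:morse} gives
\[
G=G_0+z_1^2+\dots+z_{d-1}^2,\qquad G_0\in R^\times .
\]
Introduce a new variable $h$ and put
\[
V=\{\lambda^{m+1}(G_0+h)=\pi,\ T=t\}\subset\Spec R[h]^\hh,
\]
with closed point $b$. The henselization of $\tilde Z$ at $c$ is that of the family of quadrics $z_1^2+\dots+z_{d-1}^2=h$ over $V$ at $(b,0)$. Its degeneracy locus $Q_0=\{h=0\}$ is $\tilde Z\cap C$, where $C$ is the critical scheme of $G$ relative to $R$.

\smallskip
{\em 1st case: $p\nmid m+1$.} Here $R/(T-t)=\sO_F$. So the generic fibers of $V$ and of $Q_0$ are empty or consist of one $F$-rational point. Hence $\omega_b(V)=\omega_b(Q_0)=0$, and Lemma~\ref{lem:quadric} gives $\omega_c(\tilde Z)=0$.

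\smallskip
{\em 2nd case: $p\mid m+1$.} We first show $\omega_b(V)=0$. For $t\ne0$ apply Lemma~\ref{lem:log} to the divisor $\lambda\mu=0$ and the functions
\[
g_1=\lambda^{m+1}(G_0+h),\qquad g_2=\lambda\mu .
\]
In the basis $\dlog\lambda,\dlog\mu,dh$, the coefficient of $dh$ in $\dlog g_1$ is a unit, while $\dlog g_2=\dlog\lambda+\dlog\mu$. So the two forms are independent. For $t=0$ the generic fiber of $V$ lies in $\mu=0$. There we apply Lemma~\ref{lem:log} to the divisor $\lambda=0$ and the function $g_1$. In either situation Lemma~\ref{lem:quadric} now yields
\begin{equation}\label{eq:toC}
\omega_c(\tilde Z)=(-1)^{m-1}\omega_c(\tilde Z\cap C).
\end{equation}

It remains to identify $C$. The $R$-derivations of $\sO^\hh_{\tilde W,c}$ are generated by $\lambda(\partial_i-\partial_j)$ for $1\le i,j\le m$. By \eqref{eq:xi},
\[
G^{-1}\lambda(\partial_i-\partial_j)G=\lambda/\xi_i-\lambda/\xi_j ,
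\]
and the functions $\xi_i/\lambda$ are units at $c$. So $C$ is given by $\xi_1/\lambda=\dots=\xi_m/\lambda$. It is therefore the germ at $c$ of the strict transform of the surface $S_{\sO_F}$ from Section~\ref{subsec:polar}. This strict transform is the blow-up of $S_{\sO_F}$ along $A=B=0$, and $c$ is its point $[A:B]=[1:m]$.

By Proposition~\ref{prop:polar}, the scheme $\Gamma_{x,t}=Z\cap S_{\sO_F}$ is itself of the form \eqref{eq:Z}, in the two variables $A,B$ with exponents $(1,m)$. Lemma~\ref{lem:blowup} applied to it gives
\begin{equation}\label{eq:polarc}
\omega_c(\tilde Z\cap C)=\omega_0(\Gamma_{x,t})=[\F_2[\Gamma_{x,t}(\Kb)]^\ww].
\end{equation}
Together with \eqref{eq:toC} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Use the coordinates of Lemma~\ref{lem:coord}. At a non-critical point, $Y$ is given by $X_0\cdots X_m=\pi$ in the variables $X_0,\dots,X_{n-1}$. So (i) follows from Lemma~\ref{lem:log}.

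At a critical point with $m=0$, the scheme $Y$ is the quadric $\sum X_i^2=t$ over $V=\Spec\sO_F$. Lemma~\ref{lem:quadric} gives $\omega_x(Y)=0$.

At a critical point with $m\ge1$, the scheme $Y$ is the family of quadrics
\[
X_{m+1}^2+\dots+X_n^2=t-(X_0+\dots+X_m)
\]
over $V=\{u^{-1}X_0\cdots X_m=\pi\}$, and its degeneracy locus is $Z$. We have $\omega_0(V)=0$ by Lemma~\ref{lem:log}. Hence $\omega_x(Y)=(-1)^{n-m}\omega_0(Z)$ by Lemma~\ref{lem:quadric}, and Lemma~\ref{lem:point} concludes the proof.
\end{proof}

\section{Main cohomological theorem}\label{sec:main}

To pass from $\ell=2$ to other primes we use the following theorem of Vidal \cite[Proposition~4.2]{Vid04}, see also \cite[Section~1]{IZ13}. For a separated $F$-scheme $V$ of finite type and an element $\sigma$ of the inertia group of $F$, the number
\begin{equation}\label{eq:vidal}
\sum_i(-1)^i\,\mathrm{Tr}\big(\sigma,H^i_c(V_\Kb,\Q_\ell)\big)
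\end{equation}
is an integer independent of $\ell\ne p$.

Recall that $\Sigma_t=\coprod_x\Gamma_{x,t}(\Kb)$, where $x$ runs through the wild critical points.

\begin{thm}\label{thm:main}
Let $t\in D(\sO_F)$ and $Y=X\times_D\Spec\sO_F$. Then $H^i(Y_\Kb,\Lambda)^\ww=0$ for $i\ne n-1$, and
\[
H^{n-1}(Y_\Kb,\Lambda)^\ww\cong\Lambda[\Sigma_t]^\ww
\]
as $\Lambda[P_F]$-modules.
\end{thm}

\begin{proof}
The map $\phi_k$ is non-constant on each irreducible component of $X_k$. As $X$ is proper, $\phi_K$ is non-constant on each component of $X_K$. So $Y_F$ is a Cartier divisor in the smooth scheme $X_F$, and $\F_\ell[n-1]$ is perverse on $Y_F$ by \cite[Corollaire~4.1.3]{BBD82}.

Nearby cycles preserve perversity \cite[Corollaire~4.5]{Ill94}, so the direct summand $R\Psi^\ww_Y[n-1]$ is perverse. It has finite support by Proposition~\ref{prop:local}(i). Hence it is a sum of skyscraper sheaves in degree zero. Proper base change gives
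\begin{equation}\label{eq:global}
H^i(Y_\Kb,\F_\ell)^\ww=\bigoplus_{x\in Y_k\text{ critical}}(R^i\Psi^\ww_Y)_x,
\end{equation}
and this vanishes for $i\neq n-1$.

The pro-$p$ group $P_F$ acts on the finitely generated $\Z_\ell$-modules $H^i(Y_\Kb,\Z_\ell)$ through a finite quotient. Take wild parts in the exact sequences
\begin{equation}\label{eq:uct}
0\to H^i(Y_\Kb,\Z_\ell)/\ell\to H^i(Y_\Kb,\F_\ell)\to H^{i+1}(Y_\Kb,\Z_\ell)[\ell]\to0 .
\end{equation}
We find that $H^i(Y_\Kb,\Z_\ell)^\ww$ is zero for $i\neq n-1$ and free for $i=n-1$. It therefore suffices to treat $\Lambda=\Z_\ell$. A $\Z_\ell$-lattice with an action of a finite $p$-group is determined by its character \cite[Section~15.5]{Ser77}. So it is enough to compare characters over $\Q_\ell$.

Let $\chi_\ell$ be the function \eqref{eq:vidal} on $P_F$ for $V=Y_F$, and let $\theta$ be the permutation character of $\Sigma_t$. By \eqref{eq:uct}, the function $\chi_2$ is the Brauer character of $\sum(-1)^i[H^i(Y_\Kb,\F_2)]$. By \eqref{eq:global} and Proposition~\ref{prop:local}, the wild part of this class is $(-1)^{n-1}[\F_2[\Sigma_t]^\ww]$. Thus
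\[
\chi_\ell=\chi_2=(-1)^{n-1}\theta+\text{constant}.
\]
Since $P_F$ acts trivially on $H^i(Y_\Kb,\Q_\ell)$ for $i\ne n-1$, the characters of $H^{n-1}(Y_\Kb,\Q_\ell)$ and $\Q_\ell[\Sigma_t]$ differ by a constant. So their wild parts are isomorphic.
\end{proof}

\begin{cor}\label{cor:swan}
The actions of $P_F$ on $H^*(Y_\Kb,\Lambda)$ and on $\Sigma_t$ have the same kernel. Let $F_1,\dots,F_r$ be the residue fields of the points of $\coprod_x\Gamma_{x,t}\otimes_{\sO_F}F$, and let $\delta_j$ be the exponent of the discriminant of $F_j/F$. Then
\[
\mathrm{Sw}_F\,H^{n-1}(Y_\Kb,\Q_\ell)=\sum_{j=1}^r\big(\delta_j-[F_j:F]+1\big).
\]
\end{cor}

\begin{proof}
Both the kernel and the Swan conductor depend only on the wild part. For the permutation representation of the totally ramified extension $F_j/F$, the Artin conductor is $\delta_j$ and the inertia invariants have codimension $[F_j:F]-1$.
\end{proof}

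\begin{ex}
For $p=3$ and $n=m=2$, with $u=1$, the local model of the fiber is the affine cubic $X_0X_1X_2=\pi$, $X_0+X_1+X_2=t$. The polar curve is $X_1=X_2$. It meets the cubic in the three roots of $X_1^2(t-2X_1)=\pi$. If the projective closure of the cubic is smooth, these are three of the four fixed points of the involution exchanging $X_1$ and $X_2$. The fourth is a rational point at infinity, and with it as origin the three roots are the points of order two. So for this model the formula of Theorem~\ref{thm:main} is the classical fact that the wild ramification of an elliptic curve can be read off from its $2$-torsion.
\end{ex}

\section{Tameness of Picard-Lefschetz sheaves}\label{sec:tame}

\subsection{Ramification of the polar curve}

\begin{lem}\label{lem:ram}
Let $x$ be a wild critical point and $m=\kappa(x)-1$.
\begin{itemize}
\item[(i)] If $t\in\mathfrak m_F$ and $v(t)\le 1/(m+1)$, then $P_F$ acts trivially on $\Gamma_{x,t}(\Kb)$.
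\item[(ii)] If $t\in\mathfrak m_K$, then the generic fiber of $\Gamma_{x,t}$ is the spectrum of a totally ramified extension of $K$ of degree $m+1$.
\item[(iii)] For every finite extension $K'/K$ there are a finite extension $F/K'$ and infinitely many $t\in\mathfrak m_F$ such that $P_F$ acts non-trivially on $\Gamma_{x,t}(\Kb)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:polar}, a point $(A,B)\in\Gamma_{x,t}(\Kb)$ satisfies
\[
v(A)+m\,v(B)=1,\qquad A+B=t.
\]
Suppose that on the blow-up it specializes to $c=[1:m]=[1:-1]$. Then $v(A)=v(B)=1/(m+1)<v(t)$. So under the assumption of (i) no point specializes to $c$, and the left side of \eqref{eq:polarc} is zero. This proves (i).

Assume now $v(t)>1/(m+1)$. The smaller of $v(A)$ and $v(B)$ is at most $1/(m+1)$, hence less than $v(A+B)$. This forces
\begin{equation}\label{eq:val}
v(A)=v(B)=1/(m+1).
\end{equation}
As $\Gamma_{x,t}$ is finite flat of degree $m+1$, part (ii) follows.

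For (iii) let $u_0=u'(0,0)\in\sO^\times$. Enlarge $K'$ so that it contains an element $\rho$ with $\rho^{m+1}=-u_0\pi$. Let $F\neq K'$ be a finite extension of $K'$, necessarily ramified, and let $\tau$ be any uniformizer of $F$. Then $v(\tau)<v(\rho)$ and $v(\tau)<v(p)$. Put $t=\rho\tau$ and take a point $(A,B)\in\Gamma_{x,t}(\Kb)$. By \eqref{eq:val} the element $b=B/\rho$ is a unit. The equation $(t-B)B^m=u'\pi$ becomes
\[
b^{m+1}-\tau b^m=u'(A,B)/u_0\equiv1\pmod\rho .
\]
Therefore
\[
\big(b^{(m+1)/p}-1\big)^p\equiv b^{m+1}-1\equiv\tau b^m\pmod{(p,\rho)},
\]
so $v(b^{(m+1)/p}-1)=v(\tau)/p$. The ramification index of $F(b)/F$ is thus divisible by $p$, and $P_F$ does not fix the point $(A,B)$.
\end{proof}

\subsection{The tameness criterion}

Let $\sL=\bigoplus_iR^i\phi_{K,*}\Lambda$ on $D_K$. For a finite extension $K'/K$ and an open subscheme $U\subset D_{K'}$, the sheaf $\sL|_U$ is tame if and only if $P_F$ acts trivially on the stalk of $\sL$ at $t$ for all finite $F/K'$ and all $t\in U(F)$.

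\begin{thm}\label{thm:tame}
The following are equivalent.
\begin{itemize}
\item[(i)] $\sL$ is tame.
\item[(ii)] There are a finite extension $K'/K$ and a dense open $U\subset D_{K'}$ such that $\sL|_U$ is tame.
\item[(iii)] $\phi_k$ has no wild critical point.
\item[(iv)] All critical points of $\phi_K$ are defined over tame extensions of $K$.
\end{itemize}
If $x$ is a wild critical point, then the stalk of $\sL$ is wild at every $K$-rational point specializing to $\phi(x)$.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). If there is a wild critical point, then Lemma~\ref{lem:ram}(iii) and Theorem~\ref{thm:main} provide infinitely many points of $D(F)$ with wild stalk, for some finite $F/K'$. So (ii) implies (iii). Under (iii) all the sets $\Sigma_t$ are empty, and Theorem~\ref{thm:main} gives (i).

By \cite[Theorem~4.2]{EK}, specialization is a bijection between the critical points of $\phi_K$ and those of $\phi_k$, and the one specializing to $x$ has ramification index $\kappa(x)$ over $K$. So (iii) and (iv) are equivalent. The last assertion follows from Lemma~\ref{lem:ram}(ii) and Theorem~\ref{thm:main}.
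\end{proof}

\subsection{Lefschetz pencils}

Let now $X\subset\P^M_\sO$ be projective and semistable. For a semistable Lefschetz pencil \cite[Definition~5.3]{EK}, the blow-up $\tilde X$ of the base locus is semistable and the pencil map $\phi\colon\tilde X\to\P^1_\sO$ is a stratified Morse function on the special fiber. Such pencils exist in all large degrees \cite[Proposition~5.5]{EK}.

\begin{cor}\label{cor:pencil}
Consider a semistable Lefschetz pencil of hypersurfaces of degree at least two. If $\kappa(x)<p$ for all $x\in X_k$, then $\sL$ is tame. Otherwise $\sL_{K'}$ is not tame for any finite extension $K'/K$, even over the set of regular values.
\end{cor}

\begin{proof}
The function $\kappa$ on $\tilde X_k$ is the pullback of that on $X_k$, so the first assertion follows from Theorem~\ref{thm:tame}. If $\kappa\ge p$ somewhere, then $X_k$ has a stratum $Z$ with $\kappa=p$. By the same theorem it suffices to find a critical point on $Z$.

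If $Z$ is a point, it is critical. Otherwise, as the degree is at least two, the hypersurfaces tangent to $\overline Z$ form a divisor in the linear system \cite[Expos\'e~XVII, Proposition~3.5]{SGA7}. So some member of the pencil is tangent to $\overline Z$ at a point $x$. This point is not in the base locus, which is transversal to $\overline Z$. Thus the differential of $\phi|_{\overline Z}$ vanishes at $x$. It follows that $x$ is critical, and (M2) shows that $x\in Z$.
\end{proof}

\begin{ex}\label{ex:counter}
Let $n\ge p-1$ and choose hyperplanes $H_1,\dots,H_{p-1}\subset\P^n_k$ in general position. Starting from $\P^n_\sO$, blow up $H_1,\dots,H_{p-1}$ successively, each time inside the strict transform of $\P^n_k$, which remains isomorphic to $\P^n_k$. Locally each step blows up $X_0=X_{r+1}=0$ in $X_0\cdots X_r=\pi$, where $X_0=0$ is that strict transform. The result is again semistable, and the new component meets $\P^n_k$ along the center.

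We obtain a projective semistable model of $\P^n_K$ with $p$ components passing through $H_1\cap\dots\cap H_{p-1}$. By Corollary~\ref{cor:pencil}, every semistable Lefschetz pencil of degree at least two on it is a counterexample to \cite[Theorem~10.6]{EK}. In particular the bound $p>n+1$ in \cite[Corollary~10.7]{EK} is optimal for odd $p$.
\end{ex}

In this example a different model removes the wild ramification. That is impossible when the degeneration is deep enough.

\begin{cor}\label{cor:N}
Let $V$ be a smooth projective $K$-variety such that the monodromy operator $N$ on $H^*(V_\Kb,\Q_\ell)$ satisfies $N^{p-1}\ne0$. Let $X$ be a projective semistable scheme over some $\sO_F$ with a surjective morphism $X_F\to V_F$. Then for no semistable Lefschetz pencil of degree at least two on $X$ does $\sL$ become tame over a finite extension of $F$.
\end{cor}

\begin{proof}
Otherwise $\kappa\le p-1$ on $X_k$ by Corollary~\ref{cor:pencil}. Inertia acts trivially on the sheaves $R^i\Psi_{X/\sO_F}(\Q_\ell)$, and their stalks at $x$ vanish for $i\ge\kappa(x)$, see \cite{RZ82} and \cite[Section~3]{Ill94}. So $N^{p-1}=0$ on $H^*(X_\Kb,\Q_\ell)$. This is a contradiction, as $H^*(V_\Kb,\Q_\ell)$ injects into that group.
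\end{proof}

The corollary applies for instance to a product of $p-1$ Tate curves.

\begin{rmk}\label{rmk:gap}
The proof of \cite[Claim~10.8]{EK} tests tameness along the components of a model of $\P^1_{K'}$ separating the critical values, where $K'/K$ has ramification index $e>n+1$. Along a component lying over $\phi(x)$, it takes the Morse coordinate $T$ to have the valuation of a uniformizer of $K'$. This covers the case $v(T)=1/e<1/(m+1)$, where tameness does hold by Lemma~\ref{lem:ram}(i). However, for $m\ge 1$ the critical values specializing to $\phi(x)$ satisfy $v(T)\ge1/(m+1)$. Separating them requires components with $v(T)\ge1/(m+1)$, which that argument does not treat. By Lemma~\ref{lem:ram}, all the wild ramification lies in this region. Our proofs use none of the results of \cite[Section~10]{EK}, so Theorem~\ref{thm:tame} also supplies a complete proof of \cite[Corollary~10.7]{EK} for $p>n+1$.
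\end{rmk}

\end{document}
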